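# How far is a merged Johnson graph from being a Cayley graph?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Jajcay determined which merged Johnson graphs have a transitive automorphism group with vertex stabilisers of order 1 or 2. We determine the least possible stabiliser order for every merged Johnson graph. We also bound the order of every semiregular automorphism group, with equality in several infinite families. Finally, we replace groups by sets of automorphisms. The quasi-Cayley deficiency is always at most polynomial in the number of vertices, and it is large whenever $k$ is large and $n\le\exp((\log k)^{3/2-\varepsilon})$.

## 1. Introduction

Let $2\le k\le n/2$ and $\emptyset\ne I\subseteq\{1,\dots,k\}$. The *merged Johnson graph* $J=J(n,k)_I$ has as vertices the $v=\binom nk$ subsets of size $k$ of an $n$-set. Vertices $A,B$ are adjacent when $k-|A\cap B|\in I$. Put $I'=I\setminus\{k\}$.

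Call $J$ *degenerate* if $I=\{1,\dots,k\}$, or if $n=2k$ and $I$ is $\{k\}$ or $\{1,\dots,k-1\}$. These graphs are complete graphs, perfect matchings and complements of perfect matchings, and they all admit regular cyclic groups. **Throughout, $J$ is non-degenerate**, so $n\ge5$.

A Cayley graph has a group of automorphisms that is transitive and semiregular (no non-identity element fixes a vertex). Dropping semiregularity, transitivity, or the group property gives three parameters.

- The *Cayley deficiency* $d(J)$ is the least order of a vertex stabiliser in a transitive subgroup of $\operatorname{Aut}J$.
- $s(J)$ is the largest order of a semiregular subgroup of $\operatorname{Aut}J$.
- The *quasi-Cayley deficiency* $d^*(J)$ is the least $r\ge1$ for which there is an *$r$-regular family*. This is a set of automorphisms in which, for all vertices $A,B$, exactly $r$ members map $A$ to $B$.

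Thus $J$ is Cayley if and only if $d(J)=1$, or equivalently $s(J)=v$. It is *quasi-Cayley* [Ga] if $d^*(J)=1$.

### Previous results

Godsil [Go] classified the Cayley Kneser graphs, and Dobson and Malnič [DM] the Cayley Johnson graphs. Jones and Jajcay [JJ1] classified all $J$ with $d(J)=1$ or $2$. They also showed that $d(J)=k!(n-k)!/2$ for most parameters with $k\ge4$ and $\operatorname{Aut}J=S_n$.

In a sequel [JJ2] they proved that $d^*$ and $d-d^*$ are unbounded on Johnson graphs. The $k$-wise uniform sets of permutations of Kuperberg, Lovett and Peled [KLP] give $d^*(J)\le(cn)^{ck}$. This is not polynomial in $v$ when $k$ is proportional to $n$.

Particular groups that are semiregular on $k$-sets appear in [RJ] and [CM]. I know of no earlier sharp general bound for $s(J)$.

### New results

For $k<n/2$, let $h(n,k)$ be the minimum of $k!(n-k)!/2$ and all entries of Table 1 that apply to $(n,k)$. Put $t_5=4$, and $t_m=m!(m-1)!/2$ for all other $m\ge4$.

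**Theorem A.** *The Cayley deficiency of every $J$ is as follows.*

1. *If $k<n/2$, then $d(J)=h(n,k)$, independently of $I$.*
2. *If $(n,k)=(6,3)$, then $d(J)=2$.*
3. *If $n=2k\ge8$, then $d(J)=t_k$ when $I'\ne k-I'$, and $d(J)=t_k/2$ when $I'=k-I'$.*

**Table 1.** Here $q$ is a prime power. Each entry is the order of the group divided by $\binom nk$.

| $k$ | $n$ | entry | group |
|---|---|---|---|
| 2 | $q\equiv3\pmod4$ | $1$ | $\{x\mapsto a^2x+b\}$ |
| 2 | $q$ | $2$ | $AGL_1(q)$ |
| 2 | $\frac{q^a-1}{q-1}$, $a\ge2$ | $\frac{2(q-1)}{\gcd(a,q-1)}\prod_{i=2}^{a-1}(q^a-q^i)$ | $PSL_a(q)$ |
| 2 | $q^3+1$, $q\ge3$ | $\frac{2(q^2-1)}{\gcd(3,q+1)}$ | $PSU_3(q)$ |
| 2 | $q^2+1$, $q=2^{2a+1}\ge8$ | $2(q-1)$ | $Sz(q)$ |
| 2 | $q^3+1$, $q=3^{2a+1}\ge3$ | $2(q-1)$ | ${}^2G_2(q)$ |
| 2 | $2^{a-1}(2^a\pm1)$, $a\ge3$ | $2^{a^2}\prod_{i=1}^a(4^i-1)\big/\binom n2$ | $Sp_{2a}(2)$ |
| 2 | $15,22,176,276$ | $24,\ 1920,\ 2880,\ 13063680$ | $A_7,M_{22},HS,Co_3$ |
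| 3 | $8,32$ | $1,\ 1$ | $AGL_1(8),A\Gamma L_1(32)$ |
| 3 | $q+1$, $q\equiv3\pmod4$ | $3$ | $PSL_2(q)$ |
| 3 | $q+1$ | $6$ | $PGL_2(q)$ |
| 3 | $2^a$ | $6\prod_{i=2}^{a-1}(2^a-2^i)$ | $AGL_a(2)$ |
| 3 | $11,16,22,23$ | $48,\ 72,\ 288,\ 5760$ | $M_{11},2^4{:}A_7,M_{22},M_{23}$ |
| 4 | $9,33$ | $4,\ 4$ | $PSL_2(8),P\Gamma L_2(32)$ |
| 4 | $11,12,23,24$ | $24,\ 192,\ 1152,\ 23040$ | $M_n$ |
| 5 | $12,24$ | $120,\ 5760$ | $M_n$ |

The graphs classified in [JJ1] are those with $d(J)\le2$. The next cases are as follows.

- $d(J)=3$ exactly when $k=3$, $4\mid n$, $n-1$ is a prime power and $n\ne8,32$.
- $d(J)=4$ exactly when $(n,k)$ is $(6,2)$, $(28,2)$, $(9,4)$ or $(33,4)$, or is $(10,5)$ with $I'\ne5-I'$.

**Theorem B.** *The graphs $J(12,4)_{\{1,3\}}$ and $J(12,4)_{\{2,4\}}$ have $s(J)=165$. For all other $J$ the following hold, where $f$ denotes any prime greater than $k$.*

1. *Let $k=2$. If $n$ is even, $s(J)=n-1$. If $n=\prod p_i^{a_i}$ is odd, $s(J)=nu$, where $u$ is the largest odd common divisor of the numbers $p_i^{a_i}-1$.*
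2. *If $k=3<n/2$, then $s(J)\le n(n-1)\log_2n$. Equality holds for $n=2^f$.*
3. *If $4\le k<n/2$ and $k$ is even, then $s(J)\le\frac12n(n-1)\log_3n$. Equality holds when $3\nmid k$ and $n=3^f$.*
4. *If $5\le k<n/2$ and $k$ is odd, then $s(J)\le\frac12n(n-1)(n-2)\log_3(n-1)$. Equality holds when $k\equiv5\pmod6$ and $n=3^f+1$.*
5. *If $k=n/2$, then $s(J)\le2n(n-1)(n-2)\log_3(n-1)$.*

For $k\ge4$, the main theorem of [JJ1] says that $s(J)<\binom nk$. Theorem B replaces this by $s(J)=O(n^3\log n)$, uniformly in $k$ and $I$. It also gives $v/s(J)\gg n/\log n$ for all $k\ge3$. So for each $m$, only finitely many $J$ with $k\ge3$ have a semiregular group with $m$ orbits.

**Theorem C.** *There is an absolute constant $C$ with the following properties.*

1. *Every $J$ satisfies $d^*(J)\le v^C$.*
2. *Let $\operatorname{Aut}J=S_n$ and $v^C\le r\le k!(n-k)!-v^C$. An $r$-regular family exists if and only if $\binom ni$ divides $rv$ for all $0\le i\le k$.*

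*Moreover, for each $0<\varepsilon<1/2$ there are $c>0$ and $k_0$ with the following property.*

3. *If $k\ge k_0$ and $n\le\exp((\log k)^{3/2-\varepsilon})$, then $d^*(J)\ge e^{c\sqrt k}$. If also $\operatorname{Aut}J=S_n$, then $d^*(J)\ge e^{ck}$.*

In the range of part 3, the non-existence theorem of [JJ1] therefore holds for arbitrary sets of automorphisms. For the odd graphs $J(2k+1,k)_{\{k\}}$ we get $d^*=v^{\Theta(1)}$, so part 1 is best possible up to the value of $C$. The necessity of the conditions in part 2 is known from the theory of perpendicular arrays [KKRS].

I do not determine $s(J)$ for every $n$ when $k\ge3$, nor classify all the quasi-Cayley graphs $J$.

## 2. Quoted results

A *bisection* of a $2m$-set is an unordered partition into two $m$-sets. Write $\Phi$ for the set of bisections.

**Fact 1** (Jones [Jo, Theorem 2]). *$\operatorname{Aut}J$ contains $S_n$, with equality except in the following cases.*

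- **(E1)** *$(n,k)=(12,4)$ and $I=\{1,3\}$ or $\{2,4\}$. Then $\operatorname{Aut}J=GO^-_{10}(2)$, acting on the 495 nonzero singular vectors of $\mathbb F_2^{10}$.*
- **(E2)** *$n=2k+1$ and $I=k+1-I$. Then $\operatorname{Aut}J=S_{n+1}$, acting on the bisections of an $(n+1)$-set.*
- **(E3)** *$n=2k$ and $I'\ne k-I'$. Then $\operatorname{Aut}J=S_n\times C_2$, where $C_2$ acts by complementation.*
- **(E4)** *$n=2k$ and $I'=k-I'$. Then $\operatorname{Aut}J=C_2\wr_\Phi S_n$. This consists of all vertex permutations that preserve complementary pairs and act on $\Phi$ as an element of $S_n$.*

Non-degeneracy forces $k\ge3$ in (E2) and (E3), and $k\ge4$ in (E4).

A group is *$k$-homogeneous* if it is transitive on $k$-sets. The following list comes from the theorems of Livingstone–Wagner and Kantor and the classification of multiply transitive groups; see [Ca, Chapter 7] and [JJ1, §3].

**Fact 2.** *The groups in Table 1 are $k$-homogeneous. Conversely, let $G\le S_n$ be $k$-homogeneous, with $2\le k\le n/2$ and $A_n\not\le G$. Then $G$ contains a group listed in Table 1 for $(n,k)$, or one of the following holds.*

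- *$k=2$ and $G$ is affine, that is, it has a regular elementary abelian normal subgroup.*
- *$k=2$, $n\in\{11,12,23,24\}$, and $G$ is $PSL_2(11)$ or a Mathieu group.*
- *$k=3$, $n\in\{12,24\}$, and $G$ is a Mathieu group.*
- *$k=3$, $n=q+1$, and $G$ is a 3-transitive subgroup of $P\Gamma L_2(q)$.*

We also use the odd order theorem and standard facts on Fitting subgroups, coprime action, Frobenius groups and transfer [Gor]. Other quoted results are stated where they are needed.

## 3. Proof of Theorem A

### The case $\operatorname{Aut}J=S_n$

Here $d(J)$ is the least order of a $k$-homogeneous group of degree $n$, divided by $v$. The groups in Table 1, together with $A_n$, give $d(J)\le h(n,k)$. We check that the additional groups in Fact 2 give nothing smaller.

If $k=2$ and $n\not\equiv3\pmod4$ is a prime power, then $v$ is even. A transitive group then contains an involution, which fixes a pair, so $d(J)\ge2$. This settles $k=2$ for all prime powers $n$. For $n=12,24$, the Mathieu groups are larger than $PSL_2(n-1)$. Finally, in a 3-transitive group the stabiliser of a triple has order at least 6. Hence $d(J)=h(n,k)$.

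### Case (E1)

The group $M_{12}$ gives $d(J)\le192=h(12,4)$. Suppose $G$ is transitive and $|G|<|M_{12}|$. As 495 is odd, $G\cap\Omega^-_{10}(2)$ is also transitive, so we may assume $G<\Omega^-_{10}(2)$. We use the following data from [At].

- The maximal subgroups of $\Omega^-_{10}(2)$ of order divisible by 11 are $A_{12}$ and $C_3\times U_5(2)$.
- Those of $U_5(2)$ are isomorphic to $PSL_2(11)$.
- The subgroups of index 495 in $A_{12}$ are the stabilisers of 4-sets.

If $G$ lies in a subgroup $A_{12}$, that subgroup is transitive on the vertices and so acts on them as on 4-sets. Then $G$ is 4-homogeneous of degree 12, contrary to Fact 2.

Since $|U_5(2)|>|M_{12}|$, it follows that $G\le C_3\times PSL_2(11)$. As $9\mid495$, a Sylow 3-subgroup $P$ of $G$ is $C_3\times C_3$, and vertex stabilisers have order prime to 3. But $\mathbb F_2^{10}$ is the sum of the fixed spaces of the four subgroups of order 3 in $P$. One of these spaces has dimension at least 3, so it contains a nonzero singular vector. This is a contradiction, and $d(J)=192$.

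### Cases (E2)–(E4)

For $m\ge4$, let $T_m\le S_{2m}$ fix a point and act on the other points as $PSL_2(8)$ if $m=5$, and as $A_{2m-1}$ otherwise. It is simple and transitive on $\Phi$, with stabilisers of order $t_m$. The next lemma is known [AAC, DM]; we include the short proof.

**Lemma 3.1.** *If $m\ge4$ and $H\le S_{2m}$ is transitive on $\Phi$, then $H$ contains a conjugate of $T_m$.*

*Proof.* Suppose $H$ is transitive on points. Bertrand's postulate gives a prime $p$ with $m<p\le2m-3$. It divides $|\Phi|$, so $H$ contains a $p$-cycle. As $p>m$, the group $H$ is primitive, and Jordan's theorem gives $H\ge A_{2m}$.

Otherwise $H$ preserves a set $A$ with $1\le|A|\le m$. If $|A|\ge2$, some bisections split $A$ and others do not. Hence $|A|=1$, and $H$ is $(m-1)$-homogeneous on the other $2m-1$ points. Apply Fact 2. ∎

In case (E2), the lemma gives $d(J)=t_{k+1}$, and this equals $h(2k+1,k)$.

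Now let $n=2k\ge8$ and let $G\le\operatorname{Aut}J$ be transitive. Its image in $S_n$ contains a conjugate of $T=T_k$, so $|T|$ divides $|G|$. Note that $|T|=t_kv/2$.

In case (E3), suppose $|G|=|T|$. Then $G\cong T$ is perfect, so it lies in $S_n$ and is conjugate to $T$. But $T$ fixes a point, so it is intransitive on $k$-sets. Thus $|G|\ge2|T|$. Since $T\times C_2$ is transitive, $d(J)=t_k$.

In case (E4), the stabiliser in $T$ of a bisection has a subgroup $U$ of index 2. Indeed, for $k=5$ the stabiliser has order 4, and otherwise we take $U=A_{k-1}\times A_k$. The action of $T$ on the cosets of $U$ has blocks of size 2, permuted as $\Phi$. Identify each block with the two parts of the corresponding bisection. This embeds $T$ as a transitive subgroup of $C_2\wr_\Phi S_n$, so $d(J)=t_k/2$.

Finally let $(n,k)=(6,3)$. The group $AGL_1(5)\times C_2$ is transitive, of order $40=2v$. A subgroup of order 20 in $S_6\times C_2$ has a normal Sylow 5-subgroup, so up to conjugacy it has index 2 in $AGL_1(5)\times C_2$. It therefore contains the square $x\mapsto-x$, which fixes a triple. Hence $d(J)=2$. ∎

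## 4. Proof of Theorem B

Write $k\bmod p$ for the least non-negative residue.

**Lemma 4.1.** *A permutation $g\in S_n$ of prime order $p$ fixes a $k$-set if and only if it has at least $k\bmod p$ fixed points.*

*Proof.* An invariant set is a union of $p$-cycles and fixed points, which gives necessity. Conversely, if $g$ has $c$ cycles of length $p$, take $\min(c,\lfloor k/p\rfloor)$ of them and complete the set with fixed points. ∎

Call a permutation group *thin* if every element of prime order $p$ fixes fewer than $p$ points. By Lemma 4.1, a group that is semiregular on $k$-sets is thin and has point stabilisers of odd order. Also, its order is coprime to $k$.

### Thin groups

**Lemma 4.2.** *In a thin $p$-group, all non-identity elements have the same fixed points. A thin nilpotent group has a regular orbit.*

*Proof.* A $p$-group preserving a set of fewer than $p$ points fixes it pointwise. Let $P\ne1$ be a thin $p$-group, with $z$ central of order $p$. Then $P$ preserves $\operatorname{Fix}(z)$, so $\operatorname{Fix}(z)=\operatorname{Fix}(P)$. If $g\in P$ has order $p$, then $z$ preserves $\operatorname{Fix}(g)$, so $\operatorname{Fix}(g)\subseteq\operatorname{Fix}(z)$. Taking powers gives the first statement.

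Let $F\ne1$ be thin and nilpotent. Let $P$ be its Sylow subgroup for the largest prime $p$ dividing $|F|$. If $g\in F$ has prime order less than $p$, then $P$ centralises $g$ and so fixes $\operatorname{Fix}(g)$ pointwise. Hence any point moved by $P$ has trivial stabiliser in $F$. ∎

**Proposition 4.3.** *Let $H\ne1$ be a soluble thin group whose point stabilisers have odd order and whose orbits have length at most $\ell$. Then*
$$|H|\le\ell(\ell-1)\log_2\ell .$$
*If $|H|$ is odd, then*
$$|H|\le\beta(\ell):=\tfrac12\ell(\ell-1)\log_3\ell .$$

*Proof.* Let $F$ be the Fitting subgroup of $H$. By Lemma 4.2 there is a point $y$ with $F_y=1$. Put $K=H_y$. Then $|F|\le\ell$ and $|H:K|\le\ell$. We may assume $K\ne1$.

*Step 1: $K$ acts faithfully and coprimely on $F$.* Faithfulness follows from $C_H(F)\le F$. Suppose $g\in K$ has prime order $p$ dividing $|F|$. Lemma 4.2, applied to $\langle g\rangle O_p(H)$, shows that $O_p(H)$ fixes $y$. This contradicts $F_y=1$.

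The conjugation action of $K$ on $F$ is equivalent to its action on the $F$-orbit of $y$. So $K$ is a thin permutation group on $F$.

*Step 2: the Fitting subgroup $D$ of $K$ is cyclic.* Suppose $K$ contains $A\cong C_p\times C_p$. By coprime action, $F$ is generated by the subgroups $C_F(a)$ with $1\ne a\in A$. By Lemma 4.2 these all equal $C_F(A)$, contradicting faithfulness. As $|K|$ is odd, its Sylow subgroups are therefore cyclic, and so is $D$.

By Lemma 4.2, choose $z\in F$ with $C_D(z)=1$, and put $L=C_K(z)$. Since $D\ne1$, we have $z\ne1$, so
$$|K:L|\le|F|-1.$$
If $|H|$ is odd, then $z$ and $z^{-1}$ lie in different $K$-orbits of equal length, so $|K:L|\le(|F|-1)/2$.

*Step 3: $L$ is small.* Let $q$ be the largest prime dividing $|D|$, and let $Q\le D$ have order $q$. Since $C_K(D)\le D$ and $L\cap D=1$, the group $L$ embeds in $\operatorname{Aut}D$. Thus all primes dividing $|L|$ are at most $q$.

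An element of prime order in $C_L(Q)$ would fix all $q$ points of the $Q$-orbit of $z$, contradicting thinness. So $L$ acts faithfully on $Q$, and hence semiregularly on the nontrivial linear characters of $Q$.

By Step 1, $Q$ acts nontrivially on the Frattini quotient $W$ of some Sylow $p$-subgroup of $F$, where $p\ne q$. The group $L$ permutes the $Q$-eigenspaces of $W\otimes\overline{\mathbb F}_p$ and has a regular orbit on them. Therefore
$$|L|\le\dim W\le\log_p|F|.$$
Here $p\ge3$ if $|H|$ is odd. Multiplying the bounds for $|H:K|$, $|K:L|$ and $|L|$ finishes the proof. ∎

We need two more observations.

**(O1)** *If no non-identity element of a group $X$ fixes two points, then $X$ has at most one non-regular orbit.* Indeed, a non-regular orbit $O$ contains the fixed points of $|X|-|O|\ge|X|/2$ non-identity elements.

**(O2)** *Every involution in $S_{2m}$ fixes a bisection.* If it has a fixed point, use Lemma 4.1. Otherwise form one part by choosing a point from each 2-cycle.

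### Subgroups of $S_n$

Let $G\le S_n$ be semiregular on $k$-sets. If $k$ is even, then $|G|$ is odd, so $G$ is soluble and $|G|\le\beta(n)$. For any $k$, a point stabiliser has odd order, so $|G|\le n\beta(n-1)$. These are the bounds in parts 3 and 4.

Let $k=3$, and suppose $|G|>n(n-1)$. Then every two-point stabiliser is nontrivial, while no non-identity element fixes three points. By (O1), each $G_x$ is transitive on the remaining points, so $G$ is 2-transitive.

Now $3\nmid|G|$. Every non-affine 2-transitive group either has order divisible by 3, or contains a Suzuki group and so has point stabilisers of even order (Fact 2). Hence $G$ is affine. Its point stabilisers have odd order, so $G$ is soluble. Proposition 4.3 gives the bound in part 2.

Let $k=2$, in which case $\operatorname{Aut}J=S_n$. Semiregularity means that $|G|$ is odd and no non-identity element fixes two points. If $G$ has a regular orbit, then $|G|\le n$, and $|G|\le n-1$ for even $n$.

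Otherwise, by (O1), $G$ is a transitive Frobenius group and $n$ is odd. Its kernel is nilpotent of order $n$. A complement acts semiregularly on the non-identity elements of each Sylow subgroup of the kernel, so $|G|\le nu$.

For even $n$ the bound is attained by the group generated by an $(n-1)$-cycle. For odd $n$ it is attained by $(\prod_i\mathbb F_{p_i^{a_i}})\rtimes C_u$, with $C_u$ acting faithfully by scalars on each factor. This proves part 1.

### The equality cases

Let $f>k$ be prime. The following groups have exactly the orders stated in parts 2–4. The last four columns give the number of fixed points of an element of the indicated prime order. A dash means that there is no such element.

| part | group | $2$ | $3$ | $f$ | other |
|---|---|---|---|---|---|
| 2 | $A\Gamma L_1(2^f)$ | 0 | – | 2 | 1 |
| 3 | $\{x\mapsto a^2x^\sigma+b\}\le A\Gamma L_1(3^f)$ | – | 0 | 3 | 1 |
| 4 | $P\Sigma L_2(3^f)$ | 0 | 1 | 4 | $\le2$ |

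To check this, write each group as $G_0\rtimes C_f$, with $C_f$ the Galois group. A prime $p\ge5$ dividing $|G_0|$ divides $2^f-1$ or $3^{2f}-1$. The order of 2 or 3, respectively, modulo $p$ is then $f$ or $2f$, so $p>f>k$.

In particular $C_f$ is a Sylow subgroup, which gives the column for $f$. The other columns are the usual fixed-point counts for affine and fractional linear maps. For the stated values of $k$, Lemma 4.1 shows that these groups are semiregular on $k$-sets.

### Case (E1)

Here $s(J)$ is a proper divisor of 495 by Theorem A, so $s(J)\le165$. Consider the subgroup $C_3\times(C_{11}\rtimes C_5)$ of $C_3\times PSL_2(11)$.

An element of order 11 is irreducible on $\mathbb F_2^{10}$. So neither it nor a commuting element of order 3 fixes a nonzero vector. An element of order 5 permutes its ten eigenspaces over $\overline{\mathbb F}_2$ in two cycles, and so has a 2-dimensional fixed space. The number of vertices it fixes is at most 3 and is congruent to 495 modulo 5, so it is zero. Thus $s(J)=165$.

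### Case (E2)

A subgroup of $S_{n+1}$ that is semiregular on $\Phi$ is thin, and has odd order by (O2). Its orbits on the $n+1$ points have odd length, hence length at most $n$. So its order is at most $\beta(n)$, which is within each of the bounds in parts 2–4.

### Cases (E3) and (E4)

Let $G\le C_2\wr_\Phi S_n$ be semiregular on vertices, with image $\bar G$ in $S_n$. The stabiliser in $G$ of any bisection has order at most 2. So subgroups of odd order in $\bar G$ are semiregular on $k$-sets. Their orbits on points have length at most $n-1$, so they have order at most $\beta(n-1)$.

If $G\to\bar G$ has a nontrivial kernel, the kernel has order 2 and $\bar G$ is semiregular on $\Phi$. Then (O2) gives $|G|\le2\beta(n-1)$. We may therefore assume $G\cong\bar G$.

Let $P$ be a Sylow 2-subgroup of a point stabiliser $\bar G_x$. We claim that
$$|P|\le2,\qquad\text{or}\qquad |P|=4\ \text{ and }\ n\equiv6\pmod 8. \tag{1}$$

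Suppose $|P|\ge4$. As $n$ is even, $P$ fixes at least two points. Let $R\le P$ have order 4, so that $R$ has no invariant $k$-set. If at least four points lay in $R$-orbits of length 1 or 2, then $R$ would have invariant sets of every size. So $R$ fixes exactly two points and is semiregular on the rest. It then has invariant sets of all sizes not congruent to 3 modulo 4, whence $k\equiv3\pmod4$.

Every involution of $P$ lies in such an $R$. Thus $P$ is semiregular on $n-2\equiv4\pmod8$ points, which proves (1).

If $\bar G$ is transitive on points, then $n$ is a power of 2. Otherwise an odd prime would divide both $k$ and $|\bar G|$, contrary to Lemma 4.1. In this case $|P|\le2$ by (1).

If $\bar G$ is intransitive, we can choose $x$ with $3\nmid|\bar G_x|$. Indeed, an element of order 3 fixes at most one point by Lemma 4.1. By Lemma 4.2, that point is the unique fixed point of a Sylow 3-subgroup. All such points lie in one orbit.

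In either case, Burnside's transfer theorem gives a normal 2-complement in $\bar G_x$, of index at most 4. Hence $|G|\le4n\beta(n-1)$, which is part 5. ∎

## 5. Proof of Theorem C

Let $\rho_j$ be the permutation representation of $\mathbb QS_n$ on $j$-sets. For $j\le n/2$, its constituents are the Specht modules $S^{(n-i,i)}$ with $0\le i\le j$. Put $\omega=\frac1{n!}\sum_{g\in S_n}g$. Every entry of $\rho_j(\omega)$ equals $1/\binom nj$.

A subset of $S_n$ with sum $z$ is an $r$-regular family exactly when $\rho_k(z)=\rho_k(rv\,\omega)$. We first solve this equation over the integers.

### Integer solutions

Let $\tau=((a_1,b_1),\dots,(a_j,b_j))$ be a list of $j$ disjoint pairs of points. Put
$$e_\tau=\prod_{i=1}^j(a_i-b_i),\qquad \kappa_\tau=\prod_{i=1}^j\bigl(1-(a_i\,b_i)\bigr)\in\mathbb ZS_n.$$
The first product is expanded formally, with monomials read as $j$-sets. The element $\kappa_\tau$ kills any set that misses one of the pairs. Checking also the $j$-sets that meet every pair, we get
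$$\rho_i(\kappa_\tau)=0\quad(i<j),\qquad \rho_j(g\kappa_\tau)=e_{g\tau}e_\tau^{\mathsf T}\quad(g\in S_n). \tag{2}$$

Let $D_{ij}$ be the inclusion matrix of $i$-sets against $j$-sets. Let $U_j$ be the lattice of integer vectors killed by all $D_{ij}$ with $i<j$. Graver and Jurkat [GJ] proved that, for $2j\le n$, the vectors $e_\tau$ generate $U_j$.

**Lemma 5.1.** *Let $M$ be a positive integer. There is $z\in\mathbb ZS_n$ with $\rho_k(z)=\rho_k(M\omega)$ if and only if $\binom ni\mid M$ for all $i\le k$.*

*Proof.* For $i\le k$, each constituent of $\rho_i$ occurs in $\rho_k$. So the equation implies $\rho_i(z)=\rho_i(M\omega)$, and hence $\binom ni\mid M$.

Conversely, we construct $z_j\in\mathbb ZS_n$ with $\rho_i(z_j)=\rho_i(M\omega)$ for all $i\le j$. Take $z_0=M\cdot1$. Given $z_{j-1}$ with $j\le k$, the matrix $X=\rho_j(M\omega-z_{j-1})$ is integral. The maps $D_{ij}$ and $D_{ij}^{\mathsf T}$ commute with $S_n$, so $D_{ij}X=0$ and $XD_{ij}^{\mathsf T}=0$ for $i<j$. Thus the rows and columns of $X$ lie in $U_j$.

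Being a kernel, $U_j$ is a direct summand of the lattice of all integer vectors. Let $\Pi$ be an integer projection onto it. Then $X=\Pi X\Pi^{\mathsf T}$, so $X$ is an integer combination of matrices $e_\sigma e_\tau^{\mathsf T}$. By (2), adding the corresponding combination of elements $g\kappa_\tau$ to $z_{j-1}$ gives $z_j$. ∎

**Lemma 5.2.** *The kernel of $\rho_k$ is spanned over $\mathbb Q$ by elements of $\mathbb ZS_n$ of $\ell_1$-norm at most $2^{k+1}$.*

*Proof.* Let $\alpha=\sum_{g\in S_3}\operatorname{sgn}(g)g$. Every set is fixed by a transposition of $S_3$, so $\rho_k(\alpha)=0$. By the branching rule, $\alpha$ acts as a nonzero map on every Specht module with at least three rows.

If $2k+2\le n$, let $\tau$ have $k+1$ pairs. Then $\rho_k(\kappa_\tau)=0$ by (2). For $k<i\le n/2$, the element $\kappa_\tau$ is nonzero on $S^{(n-i,i)}=\mathbb QU_i$, because it multiplies $e_\sigma$ by $2^{k+1}$ whenever $\sigma$ extends $\tau$.

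By semisimplicity, $\ker\rho_k$ is the two-sided ideal generated by $\alpha$ and, if it exists, $\kappa_\tau$. Their two-sided translates have norms $6$ and $2^{k+1}$. ∎

### Parts 1 and 2

We use the following special case of the main theorem of [KLP]. That paper also introduced the use of representation theory to verify its hypotheses.

**Fact 3.** *There is an absolute constant $C_0\ge1$ such that the following holds. Let $B$ be a finite group, and let $W\le\mathbb Q^B$ be a translation-invariant space containing the constants. Suppose that $W$ is spanned by $\{0,1\}$-valued functions, and that $W^\perp$ is spanned by integer vectors of $\ell_1$-norm at most $b$, where $b\ge1$. Let $M$ be an integer with*
$$\min(M,|B|-M)\ge(2b\dim W)^{C_0}.$$
*If some $\gamma\in\mathbb Z^B$ satisfies $\sum_g\gamma_gw(g)=\frac M{|B|}\sum_gw(g)$ for all $w\in W$, then so does the indicator of some $M$-element subset of $B$.*

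Take $B=S_n$, and let $W$ be spanned by the matrix entries of $\rho_k$. Then $W^\perp=\ker\rho_k$ and $\dim W\le v^2$. By Lemma 5.2 we may take $b=2^{k+1}\le2v$, so $2b\dim W\le v^4$. Put $C_1=4C_0$.

By Lemma 5.1 and Fact 3, for $v^{C_1}\le r\le k!(n-k)!-v^{C_1}$, the group $S_n$ contains an $r$-regular family exactly when $\binom ni\mid rv$ for all $i\le k$. This proves part 2 for any $C\ge C_1$.

For part 1, note that
$$\frac{rv}{\binom ni}=\frac{r\binom{n-i}{k-i}}{\binom ki}. \tag{3}$$
Every prime power dividing $\binom ki$ is at most $k$. So the divisibility conditions hold whenever $r$ is a multiple of $\operatorname{lcm}(1,\dots,k)$, which is at most $4^k\le v^2$.

If $k!(n-k)!\ge2v^{C_1}+v^2$, choose such an $r$ in $[v^{C_1},v^{C_1}+v^2]$. Otherwise use $S_n$ itself, which is $k!(n-k)!$-regular. In both cases $d^*(J)\le v^{C_1+1}$.

### Part 3

We show that many primes divide $r$ whenever an $r$-regular family exists.

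**Lemma 5.3.** *Fix $\delta>0$, $1<\theta\le2$ and a nonempty open interval $E\subset(0,1)$. There is $c>0$ such that the following holds for all large $P$. If*
$$\frac{\theta P}{\theta-1}\le M\le\exp((\log P)^{3/2-\delta}),$$
*then the primes $p\in[P,\theta P]$ with fractional part $\{M/p\}\in E$ have product at least $e^{cP}$.*

*Proof.* Fix a nonzero smooth 1-periodic function $w$ with values in $[0,1]$ and support in $E+\mathbb Z$. The equidistribution estimate of Matomäki, Radziwiłł, Shao, Tao and Teräväinen [MRSTT, §1] gives, in this range of $M$,
$$\sum_{P\le p\le\theta P}w(M/p)=\int_P^{\theta P}w(M/t)\frac{dt}{\log t}+O_{\delta,w}\!\left(\frac P{\log^2P}\right).$$
Substitute $x=M/t$. The range of $x$ has length $(1-1/\theta)M/P\ge1$, so it contains $\gg M/P$ full periods of $w$. Also $|dt/dx|\ge P^2/M$. The integral is therefore $\gg P/\log P$. So there are $\gg P/\log P$ suitable primes, each at least $P$. ∎

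Let $k$ be large, and suppose an $r$-regular family exists. It has $rv$ members.

**The case $\operatorname{Aut}J=S_n$.** Let $p\in[2k/3,k]$ be a prime with $\{n/p\}\in(0.6,0.9)$. Put $b=k-p+1$, so $1\le b<0.6p$. By Lemma 5.1 and (3) with $i=p-1$,
$$\binom kb\ \Big|\ r\binom{n-p+1}{b}.$$
The left side is $k(k-1)\cdots p/b!$, which is divisible by $p$. Put $\nu=n\bmod p$. The factors in the numerator of the binomial coefficient on the right are congruent to $\nu+1,\nu,\dots,\nu+2-b$. These all lie between $1$ and $p-1$. Hence $p\mid r$.

Lemma 5.3, with $P=2k/3$, $\theta=3/2$, $M=n$ and $\delta=\varepsilon/2$, now gives $r\ge e^{ck}$ for some $c>0$.

**Cases (E2)–(E4).** We use a modular argument in the spirit of O'Nan [ON] and Müller–Nagy [MN]. The group $\operatorname{Aut}J$ maps onto $S_{2m}$, where $m=k+1$ in (E2) and $m=k$ otherwise. Let $z\in\mathbb ZS_{2m}$ be the sum of the images of the members of the family.

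The element $z$ acts on $\mathbb Q\Phi$ as a multiple of the all-ones matrix. We have the classical decomposition
$$\mathbb Q\Phi\cong\bigoplus_{0\le j\le m,\ j\text{ even}}S^{(2m-j,j)}.$$
So $z$ kills $S^{(2m-j,j)}$ for every even $j$ with $0<j\le m$. It then kills every composition factor of the reduction of this module modulo a prime $p$. On a trivial factor, $z$ acts as $rv$. Thus $p\mid rv$ whenever a trivial factor occurs.

By James's theorem [Ja, Theorem 24.15], a trivial factor occurs if, in base $p$, the number $j$ has fewer digits than $2m+1$, and each digit of $j$ is either zero or the corresponding digit of $2m+1$.

Let $p$ be a prime with $1.1\le m/p^2\le1.4$ and $\{m/p\}\in(0.1,0.4)$. Then
$$m=p^2+m_1p+m_0,\qquad 1\le m_1\le0.4p,\quad 0\le m_0<0.4p.$$
The base-$p$ digits of $2m+1$ are $2,\ 2m_1,\ 2m_0+1$. So $j=2m_1p$ satisfies James's condition. It is even, and $0<j<p^2<m$. Hence $p\mid rv$.

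There are no carries when $m$ is added to itself in base $p$, so $p\nmid\binom{2m}m$ by Kummer's theorem. As $v$ divides $\binom{2m}m$, we get $p\mid r$.

Finally apply Lemma 5.3 with $P=\sqrt{m/1.4}$, $\theta=\sqrt{14/11}$, $M=m$ and $\delta=1/4$. This gives $r\ge e^{c\sqrt k}$ for some $c>0$. ∎
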